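\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\bd}{\bar\delta}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp growth of eigensolutions of Laplacians on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal decay exponent for solutions of $-\Delta u+Vu=\lambda u$ on a sufficiently convex end whose mean curvature and potential have non-radial perturbations of size $1/r$. This gives optimal bounds for embedded eigenvalues on asymptotically flat and hyperbolic manifolds, and extends the Atkinson--Everitt bound to $\R^n$. We also construct exponentially decaying eigenfunctions, which show how much convexity a polynomial lower bound requires.
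\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$. We assume that $M$ has an end $(0,\infty)\times S$, with $S$ compact, on which $g=dr^2+g_r$. Write $S_r=\{r\}\times S$ and $\hat g=g-dr\otimes dr$, and let $\nabla dr$ be the Hessian of $r$. All limits as $r\to\infty$ are uniform on $S$.

We ask how fast a nontrivial solution of
\begin{equation}\label{eq}
-\Delta u+Vu=\lambda u
\end{equation}
can decay on the end. Put
\[
M(r)^2=\int_{S_r}|u|^2,\qquad N(r)^2=\int_{S_r}|\partial_ru|^2 .
\]
We want to know for which $\mu$
\begin{equation}\label{growth}
\liminf_{r\to\infty}r^\mu[M(r)^2+N(r)^2]=\infty .
\end{equation}
If $V$ is bounded and $u\in L^2$, then $\nabla u\in L^2$. So \eqref{growth} with $\mu\le1$ shows that $\lambda$ is not an eigenvalue.

On $\R^n$, Kato \cite{Kato} excluded eigenvalues above $A^2$ when $\limsup|x||V(x)|\le A$. On the half-line, Atkinson and Everitt \cite{AE} found the optimal bound $4A^2/\pi^2$; see \cite{Simon} for the history. On manifolds, Kumura \cite{KuI,KuII} obtained growth estimates for asymptotically hyperbolic and flat ends. He showed that $K_{\rm rad}+1=O(1/r)$ is the critical decay of the radial curvature in the hyperbolic case; see also \cite{JL}. The best constants known to us are those of Ito and Skibsted \cite{IS} and Liu \cite{LiuI,LiuII}.

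These results in higher dimensions estimate the perturbation by the Cauchy--Schwarz inequality. The factor $2/\pi$ in \cite{AE} comes instead from averaging over a Pr\"ufer angle which turns at constant speed. For a non-radial solution the angle need not turn at all. We show that a decaying solution asymptotically has only radial frequencies in $[-k,k]$, where $k$ is defined below. We then prove a Bernstein type inequality for such functions. It bounds the failure of averaging by the tangential energy, and the convexity of the end absorbs that term.

Our assumptions are as follows. For constants $b,\delta,A\ge0$ and $c\in\R$,
\begin{equation}\label{H1}
\bd:=r\Big(\Delta r-b-\frac cr\Big)\quad\text{satisfies}\quad\limsup_{r\to\infty}|\bd|\le\delta .
\end{equation}
The potential is $V=V_1+V_2$, with real $V_1\in L^\infty_{\rm loc}$ and $V_2\in C^1$, and
\begin{equation}\label{H2}
\limsup_{r\to\infty}r|V_1|\le A,\qquad |V_2|+r|\partial_rV_2|\to0 .
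\end{equation}
None of these functions need be radial. We measure convexity by
\[
\alpha=\sup\{s:\ 2r\nabla dr\ge(s+\bd)\hat g\text{ for all large }r\}.
\]
Thus $\alpha\ge2a-\delta$ under the hypothesis used in \cite{LiuI,LiuII},
\begin{equation}\label{H3}
\liminf_{r\to\infty}\,[r\nabla dr-a\hat g]\ge0 .
\end{equation}
Throughout, $\lambda>b^2/4$ and
\[
k=\sqrt{\lambda-\frac{b^2}4},\qquad \Theta=\frac{\delta\sqrt\lambda+A}{k}\ \ge\delta .
\]

\begin{theorem}\label{main}
Assume \eqref{H1} and \eqref{H2}, and let $u$ be a nontrivial solution of \eqref{eq}.
\begin{enumerate}
\item[(i)] If $\alpha>\Theta$, then \eqref{growth} holds for every $\mu>\dfrac2\pi\Theta$.
\item[(ii)] If $\alpha>\delta$, then \eqref{growth} holds for some finite $\mu$.
\end{enumerate}
\end{theorem}

Under \eqref{H3}, part (i) applies if $2a>\delta+\Theta$, and part (ii) if $a>\delta$. The exponent in (i) is optimal for all values of the parameters, and the endpoint fails.

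\begin{theorem}\label{sharp}
For any $n,b,c,\delta,A$ and $\lambda>b^2/4$ there are a complete rotationally symmetric metric on $\R^n$ and a smooth potential, equal to zero if $A=0$, which satisfy \eqref{H1} and \eqref{H2} and admit a nontrivial solution with
\[
M(r)^2+N(r)^2=O\big(r^{-2\Theta/\pi}(\log r)^{-2}\big).
\]
Here $\alpha=\infty$ if $b>0$. If $b=0$, then \eqref{H3} holds with $a=(c-\delta)/(n-1)$, which is as large as we wish.
\end{theorem}

The constant in the condition $a>\delta$ is also optimal.

\begin{theorem}\label{counter}
Let $0<a<\delta$ and $\lambda>b^2/4$. Suppose that $n\ge4$, or that $n=3$ and $b=0$. There are $c>0$, a complete metric on $\R\times\T^{n-1}$ satisfying \eqref{H1} and \eqref{H3} on both ends, and a smooth $V=O(r^{-4})$, such that $\lambda$ is an eigenvalue of $-\Delta+V$. The eigenfunction satisfies $M(r)+N(r)=O(e^{-\epsilon r})$ for some $\epsilon>0$. If $n\ge4$, one can take $V=0$.
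\end{theorem}

Taking $\mu=1$ gives the following corollaries.

\begin{corollary}\label{flat}
Assume \eqref{H1}--\eqref{H3} with $b=A=0$. If $\delta<\min\{a,\pi/2\}$, then $-\Delta+V$ has no positive eigenvalue. The conclusion can fail if $\delta\ge\pi/2$, and, for $n\ge3$, if $\delta>a>0$.
\end{corollary}

\begin{corollary}\label{hyp}
Assume \eqref{H1} and \eqref{H2} with $b>0$, $A=0$ and $\delta<\pi/2\le\alpha$. Then $-\Delta+V$ has no eigenvalue above
\[
E_*=\frac{b^2}{4(1-4\delta^2/\pi^2)} .
\]
Every $\lambda\in(b^2/4,E_*]$ is an eigenvalue of $-\Delta$ on some such manifold.
\end{corollary}

On an asymptotically hyperbolic end $\alpha=\infty$, so the condition on $\alpha$ is automatic. On Euclidean space $b=\delta=0$ and $\alpha=2>\pi/2$, which gives the next statement.

\begin{corollary}\label{euclid}
Let $V\in L^\infty_{\rm loc}(\R^n)$ be real, with $\limsup|x||V(x)|\le A$. Then $-\Delta+V$ has no eigenvalue above $4A^2/\pi^2$.
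\end{corollary}

This is optimal by \cite{AE}. We know of no earlier improvement of Kato's constant for general non-radial potentials. The method also gives the optimal constant in Kumura's transition.

\begin{theorem}\label{curv}
Suppose that $V=0$, that $\nabla dr\ge0$ for large $r$, and that $\limsup r|K_{\rm rad}+1|\le B<\infty$. Let $b=n-1$ and $\lambda>b^2/4$. Then every nontrivial solution satisfies \eqref{growth} for all
\[
\mu>\mu_B:=\frac{(n-1)B\sqrt\lambda}{\pi k\sqrt{1+k^2}} .
\]
Conversely, some such manifold has a nontrivial solution with $M(r)^2+N(r)^2=O(r^{-\mu_B}(\log r)^{-2})$. Hence $\lambda$ can be an eigenvalue if and only if $\mu_B\ge1$.
\end{theorem}

We now compare these statements with earlier ones.
\begin{itemize}
\item The hypotheses of \cite[Theorem 1.1]{LiuII} amount to $A=0$ and $2a-\delta>\mu>\delta\sqrt{1+b^2/k^2}$. They imply $\alpha>\mu>\Theta$, so Theorem \ref{main} contains that theorem. Corollary \ref{flat} appears there with $\delta<\min\{a,1\}$.
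\item If $A=0$ or $\delta=0$, then \cite[Theorem 1.1]{LiuI} requires $2a-\delta>\mu>\Theta$ and $a>1+\delta$. We gain the factor $2/\pi$ and drop the last condition.
\item For $\delta<1$, the bounds corresponding to $E_*$ in \cite{LiuII}, \cite{IS} and \cite{LiuI} are, as computed in \cite{LiuII},
\[
\frac{b^2(1+3\delta^2)}{4(1-\delta^2)},\qquad \frac{b^2}{4(1-\delta)},\qquad \frac{b^2}{4(1-\delta^2)} .
\]
All three exceed $E_*$ when $\delta>0$.
\item The curvature bounds in \cite{LiuI}, which contain that of \cite{KuI}, require $(n-1)B<2$. Theorem \ref{curv} excludes large eigenvalues for every $B$.
\end{itemize}

\begin{remark}
If $n=2$ and $A=0$, the conclusion of Theorem \ref{main}(i) holds under \eqref{H3} with any $a>0$. Indeed, $\nabla dr=(\Delta r)\hat g$, so $\alpha=\infty$ if $b>0$. If $b=0$, we may shrink $[c-\delta,c+\delta]$ into $[a,\infty)$, and then $\alpha\ge2c-\delta>\delta=\Theta$.
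\end{remark}

\begin{remark}
We do not determine the best exponent when $\delta<\alpha\le\Theta$. This range is empty if $b=A=0$ or $\alpha=\infty$. Theorem \ref{counter} does not cover $a=\delta$, or $n=3$ with $b>0$.
\end{remark}

In \S2 we construct the energy functions, and in \S3 we prove their positivity. The Bernstein type inequality is proved in \S4 and the bound on radial frequencies in \S5. They are combined in \S6. The examples are built in \S7 and \S8.

\section{Preliminaries and the energy functions}

The energy functions below are of the kind used in \cite{Kato,LiuI,LiuII}. We may assume that $u$ is real. By elliptic regularity $u\in C^1\cap H^2_{\rm loc}$, which justifies the following computations for almost every $r$.

Fix a smooth positive measure $d\omega$ on $S$ and write the volume form as $\mathcal J\,dr\,d\omega$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(S,d\omega)$. Let $\nabla_\omega$ and $\Delta_\omega$ be the gradient and Laplacian of $g_r$. A prime denotes $\partial_r$. Choose $\rho(r)$ with $2\rho'=b+c/r$, and set
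\begin{gather*}
w=\mathcal J^{1/2}u,\qquad p=\mathcal J^{1/2}(u'+\rho'u),\qquad \ell=\int_{S_r}|\nabla_\omega u|^2,\\
\Gamma=\int_{S_r}(2r\nabla dr-\bd\hat g)(\nabla u,\nabla u),\qquad \E=\|w\|^2+\|p\|^2+\ell .
\end{gather*}
For large $r$, $\|w\|^2+\|p\|^2$ is comparable to $M(r)^2+N(r)^2$. If $s<\alpha$, then $\Gamma\ge s\ell$ for large $r$. Put
\[
q=\lambda-\rho'^2-V_2,\qquad Y=rV_1+\rho'\bd+r\rho''=rV_1+\tfrac b2\bd+O(1/r).
\]
Then $q\to k^2$ and $rq'\to0$. Since $\mathcal J'/\mathcal J=\Delta r=2\rho'+\bd/r$, equation \eqref{eq} becomes
\begin{equation}\label{system}
w'=p+\frac{\bd}{2r}w,\qquad p'=-\frac{\bd}{2r}p+\Big(\frac Yr-q\Big)w-\mathcal J^{1/2}\Delta_\omega u .
\end{equation}
Using $g_r'=2\nabla dr$ and integrating by parts on $S_r$, we get
\begin{equation}\label{virial}
\ell'=-2\langle\mathcal J^{1/2}\Delta_\omega u,p\rangle-\frac\Gamma r,\qquad
\langle w,p\rangle'=\|p\|^2+\ell-(k^2+o(1))\|w\|^2 .
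\end{equation}

Let $\psi(r)$ be locally Lipschitz and $\varphi'=\psi$. Put $W=e^\varphi w$, $P=e^\varphi(p+\psi w)$ and
\[
F_\psi(r)=\int_S[P^2+(q+\psi^2)W^2]\,d\omega-e^{2\varphi}\ell .
\]

\begin{lemma}\label{derivative}
We have
\begin{multline*}
rF_\psi'=e^{2\varphi}\Gamma+\int_S\Big\{(4r\psi-\bd)P^2+2(Y+\psi\bd+r\psi')WP\\
+[\bd(q+\psi^2)+rq'+2r\psi\psi']W^2\Big\}\,d\omega .
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{system} and \eqref{virial}, $W'=P+\frac{\bd}{2r}W$ and
\begin{align*}
P'&=\Big(2\psi-\frac{\bd}{2r}\Big)P+\Big(\frac{Y+\psi\bd}r+\psi'-q-\psi^2\Big)W-e^\varphi\mathcal J^{1/2}\Delta_\omega u,\\
(e^{2\varphi}\ell)'&=-2\langle e^\varphi\mathcal J^{1/2}\Delta_\omega u,P\rangle-e^{2\varphi}\Gamma/r .
\end{align*}
Substitute these into the derivative of $F_\psi$. The terms containing $\Delta_\omega u$ cancel.
\end{proof}

Let $F$ be the energy function for $\varphi=0$, and put
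\[
\zeta=1+\frac{ib}{2k},\qquad\text{so that}\quad|\zeta|=\frac{\sqrt\lambda}k .
\]
Since $\Re[\zeta(kw-ip)^2]=k^2w^2-p^2+bwp$, Lemma \ref{derivative} gives
\begin{equation}\label{F0}
rF'=\Gamma+\int_S\Re\Big[\Big(\zeta\bd+\frac ikrV_1\Big)(kw-ip)^2\Big]d\omega+o(1)\E .
\end{equation}

\section{Positivity of the energy}

\begin{theorem}\label{positive}
Suppose $\alpha>\delta$. For every sufficiently large $\sigma$,
\begin{equation}\label{rough}
\liminf_{r\to\infty}r^\sigma[M(r)^2+N(r)^2]>0,
\end{equation}
and there are $r_1$ and $C$ such that for $t\ge r_1$
\begin{equation}\label{back}
\int_{r_1}^tr^{\sigma-1}\E\,dr\le C+Ct^\sigma[M(t)^2+N(t)^2].
\end{equation}
\end{theorem}

\begin{proof}
Fix $s\in(\delta,\alpha)$ and take
\[
\psi(r)=\frac mr+\epsilon\max\Big\{\log\frac Rr,\,0\Big\}.
\]
For $r\ge m/\epsilon$ we have $|r\psi'|\le2\epsilon$. Compute $rF_\psi'+sF_\psi$ by Lemma \ref{derivative}, with $\epsilon$ small and $r$ large. The coefficient of $W^2$ is at least $\gamma(1+\psi)^2$, that of $WP$ is at most $C(1+\psi)$ in modulus, and that of $P^2$ is at least $4m$. Here $\gamma,C>0$ do not depend on $m$ or $R$. The remaining term is $e^{2\varphi}(\Gamma-s\ell)$. So for each large $m$ there are $r_1,\gamma_1>0$, independent of $R$, such that $q>0$ and
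\begin{equation}\label{mono}
(r^sF_\psi)'\ge\gamma_1r^{s-1}(\|W\|^2+\|P\|^2+e^{2\varphi}\ell)\qquad(r\ge r_1).
\end{equation}

Let $\sigma=s+2m$. For $r\ge R$, the weight $e^\varphi$ is a constant multiple of $r^m$. Hence $r^sF_\psi\le C_Rr^\sigma[M(r)^2+N(r)^2]$ there. Taking $R=r_1$ and integrating \eqref{mono} gives \eqref{back}.

By unique continuation, $\|w(r_2)\|>0$ for some $r_2>r_1$. Since $F_\psi\ge e^{2\varphi}(\psi^2\|w\|^2-\ell)$, we have $F_\psi(r_2)>0$ when $R$ is large. For this $R$, \eqref{mono} gives \eqref{rough}.
\end{proof}

This proves Theorem \ref{main}(ii).

\section{A Bernstein type inequality}

The notation in this section is independent of the rest of the paper.

\begin{theorem}\label{bern}
Let $w\in L^2(\R)$ be real, with Fourier transform supported in $[-k,k]$. For every complex $\eta$ with $|\eta|=1$,
\[
\int\big|\Re[\eta(kw-iw')^2]\big|\le\frac4\pi\int w'^2+\int(k^2w^2-w'^2).
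\]
\end{theorem}

\begin{proof}
By scaling and density, assume $k=1$ and $0\ne\hat w\in C_c^\infty(-1,1)$. We use the unitary Fourier transform. Put
\[
h=w+w'',\qquad D=\int\xi^2(1-\xi^2)|\hat w|^2d\xi,\qquad\text{so that}\quad\int(w^2-w'^2)=\int h^2+D .
\]
Write $w-iw'=Re^{i\theta}$. The zeros of $R$ are isolated, and away from them
\begin{equation}\label{pruefer}
R'=-h\sin\theta,\qquad R\theta'=R-h\cos\theta .
\end{equation}
If $f$ is $C^1$ and $2\pi$-periodic, then $Rf(\theta)$ is Lipschitz and decays rapidly. This justifies the integrations by parts below.

Choose $|\theta_0|\le\pi/4$ with $|\Re(\eta e^{2i\theta})|=|\cos2(\theta-\theta_0)|$, and let $G(\theta)=|\cos2(\theta-\theta_0)|-\frac2\pi$. Since $R^2=w^2+w'^2$, the theorem is equivalent to
\begin{equation}\label{goal}
\int R^2G(\theta)\le\Big(1-\frac2\pi\Big)\Big(\int h^2+D\Big).
\end{equation}

\emph{Step 1: two integrations by parts.}
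Let $G_1$ be the primitive of $G$ with mean zero, and let $\Psi=2G_1\sin\theta+G\cos\theta$. The Fourier series of $G$ has frequencies $l=\pm4j$, $j\ge1$, with coefficients of modulus $\frac2\pi(4j^2-1)^{-1}$. The harmonic $e^{il\theta}$ of $G$ contributes
\[
\Big(\frac12-\frac1l\Big)e^{i(l+1)\theta}+\Big(\frac12+\frac1l\Big)e^{i(l-1)\theta}
\]
to $\Psi$. Therefore
\begin{equation}\label{coeff}
\Psi=\sum_{m\text{ odd},\ |m|\ge3}\Psi_me^{im\theta},\qquad\sum|\Psi_m|=\frac2\pi .
\end{equation}
Let $\Xi$ be the primitive of $\Psi$ with mean zero, and let $K=\Xi\sin\theta+\Psi\cos\theta$. By \eqref{pruefer},
\[
(R^2G_1(\theta))'=R^2G-hR\Psi,\qquad(R\,\Xi(\theta))'=R\Psi-hK .
\]
It follows that
\begin{equation}\label{twice}
\int R^2G(\theta)=\int h^2K(\theta)-\int h'R\,\Xi(\theta).
\end{equation}

\emph{Step 2: the function $K$.}
Let $\theta_1\in\theta_0+\frac\pi2\mathbb Z$ and $t=\theta-\theta_1$. On the arc $|t|\le\pi/4$ we have $G_1=\frac12\sin2t-\frac2\pi t$, and
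\begin{align*}
\Psi&=\cos(\theta-2\theta_1)-\tfrac2\pi(2t\sin\theta+\cos\theta),\\
\Xi&=\sin(\theta-2\theta_1)-\tfrac2\pi(3\sin\theta-2t\cos\theta)+2\sqrt2\sin\theta_1 .
\end{align*}
To check the last formula, note that its derivative is $\Psi$. It equals $(2-\frac6\pi)\sin\theta$ at both ends of each arc, so it is continuous. It changes sign under $\theta\mapsto\theta+\pi$, so it has mean zero. With $\gamma=\sqrt2\sin\theta_1$ we obtain
\begin{equation}\label{deficit}
d(\theta):=1-\frac2\pi-K(\theta)=\frac4\pi\Big(\sin\theta-\frac\pi4\gamma\Big)^2+\Big(1-\frac\pi4\Big)\gamma^2\ge0 .
\end{equation}

For $m$ as in \eqref{coeff}, let $e_m(\theta)=(\cos\theta-\frac im\sin\theta)e^{im\theta}$. Then $|e_m|\le1$ and $e_m'=i(m-\frac1m)\cos\theta\,e^{im\theta}$. Define $\theta_*\in(-\frac\pi2,\frac\pi2)$ by $\sin\theta_*=\frac\pi4\sqrt2\sin\theta_0$. We claim that
\begin{equation}\label{em}
|e_m(\theta)-e_m(\theta_*)|\le\tfrac32|m|\sqrt{d(\theta)} .
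\end{equation}
Both sides have period $\pi$, so there are two arcs to check. The arc with $\theta_1=\theta_0$ lies in $[-\frac\pi2,\frac\pi2]$. There the left side is at most $|m||\sin\theta-\sin\theta_*|\le|m|\sqrt d$. On the arc with $\theta_1=\theta_0+\frac\pi2$ we have $\gamma^2\ge1$, so $\sqrt d\ge\sqrt{1-\pi/4}>\frac49$. The right side then exceeds $2$. This proves \eqref{em}.

\emph{Step 3: the last term of \eqref{twice}.}
Define $y_m$ by $\hat y_m=\frac{im\xi}{m+\xi}\hat h$, so that $y_m'+imy_m=imh'$. By \eqref{pruefer}, $(Re^{im\theta})'=im(Re^{im\theta}-he_m(\theta))$. Integration by parts gives
\[
\int h'Re^{im\theta}=\int y_mh\,e_m(\theta).
\]
Since $|\hat w|$ is even, $|\xi|\le1$ and $|m|\ge3$,
\begin{align*}
\int|y_m|^2&=\int\frac{m^2(m^2+\xi^2)(1-\xi^2)}{(m^2-\xi^2)^2}\,\xi^2(1-\xi^2)|\hat w|^2\le D,\\
\Big|\int y_mh\Big|&=\int\frac{|m|(1-\xi^2)}{m^2-\xi^2}\,\xi^2(1-\xi^2)|\hat w|^2\le\frac D{|m|}.
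\end{align*}
Let $X=\int h^2d(\theta)$. Add and subtract $e_m(\theta_*)$, and use \eqref{em} and \eqref{coeff}. We get
\[
\Big|\int h'R\,\Xi(\theta)\Big|\le\sum_m\frac{|\Psi_m|}{|m|}\Big(\frac D{|m|}+\frac32|m|\sqrt{DX}\Big)\le\frac{2D}{9\pi}+\frac3\pi\sqrt{DX}.
\]
Now \eqref{twice} and \eqref{deficit} yield
\begin{align*}
\int R^2G(\theta)&\le\Big(1-\frac2\pi\Big)\int h^2-X+\frac{2D}{9\pi}+\frac3\pi\sqrt{DX}\\
&\le\Big(1-\frac2\pi\Big)\int h^2+\Big(\frac2{9\pi}+\frac9{4\pi^2}\Big)D .
\end{align*}
Since $\frac2{9\pi}+\frac9{4\pi^2}<0.3<1-\frac2\pi$, this proves \eqref{goal}.
\end{proof}

\section{Radial frequencies of approximate solutions}

Let $\mathfrak m=e^{-2\rho}\mathcal J$, so that $\mathfrak m'/\mathfrak m=\bd/r$. Denote by $\|\cdot\|_0$ and $\|\cdot\|_1$ the $L^2$ and $H^1$ norms on the end for the metric $g$ and the measure $\mathfrak m\,dr\,d\omega$. Put
\[
\mathcal B(f,\phi)=\iint[g(\nabla f,\nabla\phi)-k^2f\phi]\,\mathfrak m\,dr\,d\omega .
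\]
Call a sequence of real compactly supported functions $f_j$ an \emph{approximate solution} if $\|f_j\|_1$ is bounded and, for some positive $\epsilon_j\to0$,
\[
\operatorname{supp}f_j\subset\{r\ge1/\epsilon_j\},\qquad|\mathcal B(f_j,\phi)|\le\epsilon_j\|\phi\|_1\quad\text{for all }\phi\in H^1 .
\]
By inserting a cutoff, it suffices to consider $\phi$ supported in $\{r\ge1/\epsilon_j-1\}$.

\begin{theorem}\label{freq}
Suppose $\alpha>\delta$. Let $(f_j)$ be an approximate solution and $v_j=\mathfrak m^{1/2}f_j$. There are $k_j\to k$ and real $w_j\in L^2(\R\times S)$, with Fourier transform in $r$ supported in $[-k_j,k_j]$, such that $w_j-v_j\to0$ and $w_j'-v_j'\to0$ in $L^2(\R\times S)$.
\end{theorem}

\begin{proof}
For large $r$, the Hessian $\nabla dr$ is nonnegative and has bounded trace. Thus $0\le g_{r-\tau}^{-1}-g_r^{-1}\le C\tau g_r^{-1}$ for $0<\tau\le1$. The form
\[
\mathcal D(f,\phi)=\iint(g_{r-\tau}^{-1}-g_r^{-1})(d_\omega f,d_\omega\phi)\,\mathfrak m\,dr\,d\omega
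\]
therefore satisfies $0\le\mathcal D(\phi,\phi)\le C\tau\|\phi\|_1^2$ for $\phi$ supported far out.

Drop the index $j$. Let $Tf(r,\omega)=f(r+\tau,\omega)$ and $h=Tf-f$. A change of variables gives
\begin{equation}\label{shift}
\mathcal B(h,\phi)=\mathcal D(f,T^{-1}\phi)+O(\epsilon)\|\phi\|_1 .
\end{equation}
Also $\|h\|_0\le(1+C\epsilon)\tau\|f'\|_0$. Taking $\phi=h$ in \eqref{shift}, we find
\begin{equation}\label{modulus}
\|h\|_1\le C(\tau+\epsilon).
\end{equation}

Now choose $\tau=\epsilon^{1/3}$. Since $\mathcal B(h,f)=O(\epsilon)$, \eqref{shift} gives $\mathcal D(f,T^{-1}f)=O(\tau^3)$. Write $f=T^{-1}f+T^{-1}h$ and apply the Cauchy--Schwarz inequality to $\mathcal D$. By \eqref{modulus},
\[
\mathcal D(f,f)\le C\tau^3+C\tau^{3/2}\mathcal D(f,f)^{1/2}.
\]
Hence $\mathcal D(f,f)\le C\tau^3$, and \eqref{shift} improves to $|\mathcal B(h,\phi)|\le C\tau^2\|\phi\|_1$. Thus the difference quotients $f_j^{(1)}=h_j/\tau_j$ form an approximate solution again. Since $\mathcal B(f_j,f_j)\to0$, they satisfy $\|f_j^{(1)}\|_0\le k\|f_j\|_0+o(1)$. By iteration we get approximate solutions $f_j^{(l)}$ with
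\[
\limsup_j\|f_j^{(l)}\|_0\le k^l\limsup_j\|f_j\|_0 .
\]

Let $\nu$ be the vague limit of a subsequence of the measures $\|\hat v_j(\xi)\|^2d\xi$. We have $\mathfrak m^{1/2}f_j^{(1)}=(Tv_j-v_j)/\tau_j+o(1)$ in $L^2$. So the corresponding limit for $f^{(1)}_j$ is $\xi^2\nu$, and by induction that for $f_j^{(l)}$ is $\xi^{2l}\nu$. Hence $\int\xi^{2l}d\nu\le Ck^{2l}$ for all $l$, and $\nu$ is supported in $[-k,k]$.

It remains to control very large frequencies. By \eqref{modulus}, $Tv_j'-v_j'$ has $L^2$ norm at most $C(\tau+\epsilon_j)$. Average its square over $0<\tau<2/K$, for $K\ge2$. This gives
\[
\int_{|\xi|\ge K}\xi^2\|\hat v_j\|^2d\xi\le CK^{-2}+o(1).
\]
Consequently $\int_{|\xi|\ge k'}(1+\xi^2)\|\hat v_j\|^2d\xi\to0$ for every $k'>k$. Let $k_j\downarrow k$ slowly enough, and let $\hat w_j$ be the restriction of $\hat v_j$ to $[-k_j,k_j]$.
\end{proof}

\section{Proof of Theorem \ref{main} and of the lower bound in Theorem \ref{curv}}

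In integrals over $\R\times S$, we cut off $\bd$ and $V_1$ smoothly so that they vanish for $r\le1$ and are unchanged for $r\ge2$.

\begin{lemma}\label{limit}
Suppose $\alpha>\delta$, $\mu>0$ and $\liminf r^\mu[M(r)^2+N(r)^2]=0$. Then there are $k_j\to k$ and real $w_j\in L^2(\R\times S)$, with radial frequencies in $[-k_j,k_j]$, for which the following holds. Put
\[
z_j=k_jw_j-iw_j',\qquad P_j=\iint w_j'^2,\qquad L_j=\iint(k_j^2w_j^2-w_j'^2)\ge0 .
\]
Then $P_j+L_j$ stays between two positive constants, $\iint_{r\le j}|z_j|^2\to0$, and for every $s<\alpha$
\begin{equation}\label{key}
2\mu P_j+sL_j+\iint\Re\Big[\Big(\zeta\bd+\frac ikrV_1\Big)z_j^2\Big]\le o(1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma>\mu$ as in Theorem \ref{positive}. By \eqref{rough} and \eqref{back},
\begin{equation}\label{two}
\int^\infty r^{\sigma-1}\E\,dr=\infty,\qquad\liminf_{t\to\infty}\int_{t/2}^tr^{\mu-1}\E\,dr=0 .
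\end{equation}
We use the weights $\varpi=r^{\sigma-1}(1+r/R)^{\mu-\sigma}$, in the manner of Froese and Herbst \cite{FH}. They satisfy $(r\varpi)'=\mu_R\varpi$, where $\mu\le\mu_R(r)\le\sigma$ and $|\mu_R'|\le C/r$.

Let $\eta(r)$ be a smooth cutoff supported in $[j,t]$, equal to $1$ on $[2j,t/2]$, with $|\eta'|\le C/r$. Put $Z=\int\eta^2\varpi\E\,dr$. By \eqref{two}, we can choose first $R$ and then $t$ so that
\[
\Big(\int_j^{2j}+\int_{t/2}^t\Big)\varpi\E\,dr\le Z/j .
\]
Let $\chi_j=\eta(\varpi/Z)^{1/2}$. Then $\int\chi_j^2\E\,dr=1$ and $\int\chi_j'^2\E\,dr\le C/j^2$.

By \eqref{virial}, $F=2\|p\|^2-\langle w,p\rangle'+o(1)\E$. Also $|F|\le C\E$. Integrating by parts, we obtain
\begin{equation}\label{weighted}
\begin{split}
-\int\chi_j^2rF'&=\int(r\chi_j^2)'F=\int\mu_R\chi_j^2F+o(1)\\
&=2\int\mu_R\chi_j^2\|p\|^2+o(1)\ge2\mu\int\chi_j^2\|p\|^2+o(1).
\end{split}
\end{equation}
In the same way, \eqref{virial} gives
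\begin{equation}\label{tangential}
\int\chi_j^2\ell=\int\chi_j^2(k^2\|w\|^2-\|p\|^2)+o(1).
\end{equation}

The function $v=e^\rho u$ solves $-\Delta v+2\rho'v'=(q-Y/r)v$. It satisfies $\mathfrak m^{1/2}v=w$ and $\mathfrak m^{1/2}v'=p$. Therefore
\[
\mathcal B(\chi_jv,\phi)=\iint\big[(q-Y/r-k^2)\chi_jv\phi+\chi_j'(v\phi'-v'\phi)\big]\mathfrak m\,dr\,d\omega=o(1)\|\phi\|_1 .
\]
So $(\chi_jv)$ is an approximate solution. Theorem \ref{freq} provides $w_j$ with $w_j-\chi_jw\to0$ and $w_j'-\chi_jp\to0$ in $L^2$. By \eqref{tangential}, $L_j=\int\chi_j^2\ell+o(1)$. The bounds on $P_j+L_j$ for large $j$ follow from $\int\chi_j^2\E=1$. Finally, \eqref{key} follows from \eqref{F0}, \eqref{weighted} and $\Gamma\ge s\ell$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(i)]
If the conclusion fails, then Lemma \ref{limit} applies with some $\mu>2\Theta/\pi$. Apply Theorem \ref{bern} for each $\omega\in S$, once with $\eta=\zeta/|\zeta|$ and once with $\eta=i$. Since $\delta|\zeta|+A/k=\Theta$, the integral in \eqref{key} has modulus at most $\Theta(\frac4\pi P_j+L_j)+o(1)$. For $s\in(\Theta,\alpha)$ we get
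\[
2\Big(\mu-\frac2\pi\Theta\Big)P_j+(s-\Theta)L_j\le o(1).
\]
This contradicts the lower bound on $P_j+L_j$.
\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{curv}]
The shape operator $\mathsf S\ge0$ of $S_r$ satisfies the Riccati equation $\mathsf S'+\mathsf S^2=I+O(1/r)$. Hence $|\mathsf S-I|'\le-|\mathsf S-I|+C/r$, and so $\mathsf S=I+O(1/r)$. Thus \eqref{H1} holds with $b=n-1$, $c=0$ and some finite $\delta$, and $\alpha=\infty$. The trace of the Riccati equation gives
\begin{equation}\label{ric}
\varkappa:=\bd'+2\bd=-r[\operatorname{Ric}(\partial_r,\partial_r)+n-1]+O(1/r).
\end{equation}
In particular $\limsup|\varkappa|\le(n-1)B$.

If the conclusion fails, Lemma \ref{limit} applies with some $\mu>\mu_B$. Since $s$ is arbitrary in \eqref{key}, $L_j\to0$. By Plancherel's theorem,
\[
\iint|z_j'-ik_jz_j|^2=\iint(w_j''+k_j^2w_j)^2\le k_j^2L_j\to0 .
\]
Integration by parts now gives $\iint\varkappa z_j^2=(2-2ik)\iint\bd z_j^2+o(1)$. So we may replace $\zeta\bd$ in \eqref{key} by $\zeta\varkappa/(2-2ik)$. Theorem \ref{bern} then yields $2(\mu-\mu_B)P_j\le o(1)$, which is again a contradiction.
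\end{proof}

\section{Radial examples}

We use perturbations of sign type driven by the Pr\"ufer angle, as in \cite{AE}. To reach the endpoint we let a small excess tend to zero on long blocks. This device is known for one-dimensional Schr\"odinger operators; see \cite{CLL} and the work of Liu cited there.

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
Let $g=dr^2+f(r)^2g_{S^{n-1}}$, where $f(r)=r$ near $0$ and $(n-1)f'/f=b+(c+\bd)/r$ for $r\ge1$. Since $\nabla dr=(f'/f)\hat g$, the claims about convexity follow from \eqref{H1}.

Let $V=V_1$ be radial and let $u$ be the regular radial solution. Take $d\omega$ to be the round measure and write $kw-ip=Re^{i\theta}$. By \eqref{system},
\begin{equation}\label{radial}
\theta'=k+O(1/r),\qquad r(\log R^2)'=\Re\Big[\Big(\zeta\bd+\frac ik\Big(rV+\frac{bc}2\Big)\Big)e^{2i\theta}\Big]+O(1/r).
\end{equation}
The right side of the first equation is a smooth function of $r,\theta,\bd$ and $V$ alone.

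Choose smooth $\pi$-periodic functions $D_j,W_j$ with $|D_j|\le\delta+1/j$ and $|W_j|\le A$. Take them close in $L^1$ to $-(\delta+1/j)\sgn\Re(\zeta e^{2i\theta})$ and $-A\sgn\Re(ie^{2i\theta})$. The mean of $|\cos|$ is $2/\pi$, so we can arrange that
\[
\mu_j:=-\frac1\pi\int_0^\pi\Re\Big[\Big(\zeta D_j+\frac ikW_j\Big)e^{2i\theta}\Big]d\theta>\frac2\pi\Theta .
\]
Choose a rapidly increasing sequence $r_j$ with $\mu_j\ge\frac2\pi\Theta+2/\log r_j$. Let $\eta_j\ge0$ be smooth and supported in $[r_j,2r_{j+1}]$, with $|\eta_j'|\le C/r$. Require $\sum\eta_j\le1$, with equality for $r\ge2r_1$. Set
\[
\bd=\sum_j\eta_j(r)D_j(\theta),\qquad rV=\sum_j\eta_j(r)W_j(\theta).
\]
The equation for $\theta$ is now a closed ordinary differential equation. Solve it from $r_1$, starting with the phase of the regular solution. This defines $g$ and $V$.

If $G$ is smooth and periodic with mean zero, then $G(\theta)=G(\theta)\theta'/k+O(1/r)$. Integration by parts shows that the integral of $\eta_jG(\theta)/r$ over any interval is $O(\|G\|_\infty/r_j)$. These errors are summable in $j$. By \eqref{radial},
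\[
\log R(t)^2\le C-\int_{2r_1}^t\sum_j\mu_j\eta_j\,\frac{dr}r\le C-\frac2\pi\Theta\log t-2\log\log t .\qedhere
\]
\end{proof}

\begin{proof}[\bf End of the proof of Theorem \ref{curv}]
Repeat the construction with $b=n-1$, $c=0$ and $W_j=0$. This time let $D_j$ be the periodic solution of $kD_j'+2D_j=\varkappa_j$. Here $\varkappa_j$ is a mollification of
\[
-\Big((n-1)B+\frac1j\Big)\sgn\Re\frac{\zeta e^{2i\theta}}{2-2ik}.
\]
The functions $D_j$ and $D_j'$ are uniformly bounded. Since $\int_0^\pi\varkappa_je^{2i\theta}=(2-2ik)\int_0^\pi D_je^{2i\theta}$, we can arrange that $\mu_j>\mu_B$. Finally, $\bd'+2\bd=\sum\eta_j\varkappa_j(\theta)+O(1/r)$. By \eqref{ric} and rotational symmetry, $\limsup r|K_{\rm rad}+1|\le B$.
\end{proof}

\section{Exponentially decaying eigenfunctions and proof of Theorem \ref{counter}}

The solution will follow eigenfunctions of $S_r$ whose eigenvalues stay above $\lambda$, although $S_r$ expands. It passes repeatedly from one eigenfunction to another. Such switching of modes is taken from counterexamples to unique continuation; see \cite{Mesh,Fil,KLP}. What we add is Lemma \ref{path}, which makes the construction possible for every $a<\delta$.

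For real $\Phi\in L^\infty(0,\pi)$, let $\nu_1(\Phi)<\nu_2(\Phi)<\cdots$ be the Dirichlet eigenvalues of $H_\Phi=-e^{-\Phi}\partial_xe^\Phi\partial_x$ in $L^2(e^\Phi dx)$. By the min--max principle they are continuous in $\Phi\in L^\infty$, and
\begin{equation}\label{minmax}
e^{-\osc\Phi}j^2\le\nu_j(\Phi)\le e^{\osc\Phi}j^2 .
\end{equation}
Put $d_j(\Phi)=\frac12e^{2\osc\Phi}\log[\nu_{j+1}(\Phi)/\nu_j(\Phi)]$.

\begin{lemma}\label{path}
Let $0<\kappa<1$. There are $J\ge2$ and $\Phi_0,\dots,\Phi_J\in C_c^\infty(0,\pi)$, with $\Phi_0=\Phi_J=0$, such that
\begin{equation}\label{gain}
\sum_{j=1}^{J-1}d_j(\Phi_j)+\kappa\sum_{j=1}^J\|\Phi_j-\Phi_{j-1}\|_\infty<\log J .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\Lambda>1$ and a positive integer $K$ with
\begin{equation}\label{choice}
K(\Lambda-1)-2(\Lambda+1)>\kappa(K+2)(\Lambda+1).
\end{equation}
For $-\Lambda\le s\le0$, define an even function $\Psi_s$ on $\R$ as follows. On $[0,\infty)$, $e^{\Psi_s}$ has period $4$ and takes the values $e^{-s},e^s,2e^s,2e^{-s}$ on consecutive unit intervals. Let $\vartheta=\vartheta(s)=\arctan e^s$. Let $\phi$ be the even solution of $H_{\Psi_s}\phi=\vartheta^2\phi$ with $\phi(0)=1$. At $x=0,1,2,3,4$ the vector $(\phi,e^{\Psi_s}\phi'/\vartheta)$ equals
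\[
(1,0),\quad(\cos\vartheta,-\cos\vartheta),\quad(0,-1),\quad(-\tfrac12\cos\vartheta,-\cos\vartheta),\quad(-\tfrac12,0).
\]
Thus $\phi$ decays like $2^{-|x|/4}$. Put $Q=\vartheta(0)/\vartheta(-\Lambda)\ge e^{\Lambda-1}$.

Fix two disjoint compact intervals in $(0,\pi)$. Let $I_i$ be the first for even $i$ and the second for odd $i$, and let $x_i$ be its centre. For small $\epsilon$, let $\Psi^i_s(x)=\Psi_s(Q^i(x-x_i)/\epsilon)$ on $I_i$, and $\Psi^i_s=0$ elsewhere. For $\sigma=i-1+\tau$, with $1\le i\le K$ and $0\le\tau\le1$, set
\[
\Phi(\sigma)=\Psi^i_{-\Lambda(1-\tau)}+(1-\tau)\Psi_0^{i-1}+\tau\Psi^{i+1}_{-\Lambda},\qquad
\nu_*(\sigma)=\Big(\frac{Q^i\vartheta(-\Lambda(1-\tau))}\epsilon\Big)^2 .
\]
So the frequency rises on one interval while a finer structure is prepared on the other. The path $\Phi:[0,K]\to L^\infty$ is bounded by $\Lambda+1$ and is $(\Lambda+1)$-Lipschitz. The function $\nu_*$ is continuous, and $\nu_*(K)=Q^{2K}\nu_*(0)$.

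Cut off the rescaled $\phi$ near each end of $I_i$, within one interval where $\Phi(\sigma)$ is constant. This gives a quasimode with exponentially small error. Hence, for every $\sigma$, the operator $H_{\Phi(\sigma)}$ has an eigenvalue in $[e^{-\eta}\nu_*(\sigma),e^\eta\nu_*(\sigma)]$. Here $\eta=O(e^{-c_1/\epsilon})$ with $c_1>0$, uniformly in $\sigma$.

Let $j_0$ be the index of such an eigenvalue at $\sigma=0$. For $j\ge j_0$ put
\[
\sigma_j=\max\{\sigma\in[0,K]:\nu_j(\Phi(\sigma))\ge e^{-\eta}\nu_*(\sigma)\}.
\]
This sequence is nondecreasing. Let $J$ be the first index with $\sigma_J=K$. By \eqref{minmax},
\begin{equation}\label{J}
\log(J/j_0)\ge K\log Q-2(\Lambda+1)-\eta .
\end{equation}
Let $j_0\le j<J$. For $\sigma>\sigma_j$, the eigenvalue found above has index greater than $j$. Letting $\sigma\downarrow\sigma_j$, we get
\[
\nu_{j+1}(\Phi(\sigma_j))\le e^\eta\nu_*(\sigma_j)\le e^{2\eta}\nu_j(\Phi(\sigma_j)).
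\]
Thus $d_j(\Phi(\sigma_j))=O(\eta)$, and $J=O(1/\epsilon)$ by \eqref{minmax}.

Set $\Phi_j=\Phi(\sigma_j)$ for $j_0\le j<J$, and $\Phi_j=0$ otherwise. The first sum in \eqref{gain} is $\log j_0+o(1)$ as $\epsilon\to0$. The second is at most $(K+2)(\Lambda+1)$. So \eqref{gain} follows from \eqref{choice} and \eqref{J} for small $\epsilon$.

Finally, mollify all the $\Phi_j$ with the same kernel. This increases neither oscillations nor $L^\infty$ distances. The eigenvalues converge, since those of a regular Sturm--Liouville problem depend continuously on the coefficients $e^{\pm\Phi}$ in $L^1$ \cite{KZ}. Hence \eqref{gain} persists.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{counter}]
Apply Lemma \ref{path} with $\kappa=a/\delta$, and write $d_j=d_j(\Phi_j)$. Extend each $\Phi_j$ to an even function on $\T=\R/2\pi\mathbb Z$. By \eqref{gain} we can choose $T$ with
\[
\delta T>\sum\|\Phi_j-\Phi_{j-1}\|_\infty,\qquad aT+\sum d_j<\log J .
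\]

\emph{Step 1: metrics on $\T^2$.}
Choose $0=t_0<\dots<t_J=T$ and a smooth function $\Phi(t,x)$, even in $x$, with $|\partial_t\Phi|\le\delta$ and $\Phi=\Phi_j$ near $t_j$.

For $1\le j<J$ choose $\beta_j\in C_c^\infty(\R;[0,1])$, equal to $\frac12$ on two disjoint closed intervals. We require that $\int(2\beta_j-1)>d_j$ over the gap between these intervals, and that $\sum_j\int_\R\beta_j=\log J-aT$. This is possible: take $\beta_j=1$ on most of a gap slightly longer than $d_j$, and then lengthen one gap.

For a large integer $J'$, put $c_0=\log(JJ')/T$ and $\Lambda_0=c_0-2a$. Define $f_1(t),f_2(t)>0$, up to their initial values, by
\[
\partial_t\log f_1=a+\Lambda_0\sum_j\beta_j(\Lambda_0(t-t_j)),\qquad\partial_t\log(f_1f_2)=c_0 .
\]
Let
\[
G_t=f_1^2dx^2+f_2^2e^{2\Phi}dy^2 .
\]
For large $J'$ the rescaled bumps are disjoint, the $j$th lies where $\Phi=\Phi_j$, and $c_0\ge2a+\delta+5$. It follows that
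\begin{equation}\label{expand}
\partial_tG_t\ge2aG_t,\qquad\partial_t\log\sqrt{\det G_t}=c_0+\partial_t\Phi .
\end{equation}
Moreover $f_1(T)=Jf_1(0)$ and $f_2(T)=J'f_2(0)$. With $\Pi(x,y)=(Jx,J'y)$, the rule $G_{t+T}=\Pi^*G_t$ therefore extends $G_t$ smoothly to $t\ge0$. We extend $\Phi$ in the same way.

\emph{Step 2: a chain of eigenfunctions.}
Near $t_j$, for $1\le j<J$, there are two intervals on which the rescaled $\beta_j$ equals $\frac12$. We call them plateaus. On each of them $\Phi$ and $f_1/f_2$ are constant in $t$. From the first to the second, $\log(f_1/f_2)$ increases by more than $d_j$.

We use two kinds of eigenfunctions of $-\Delta_{G_t}$. The first is the odd extension $X_j(t,x)$ of the $j$th Dirichlet eigenfunction of $H_{\Phi(t)}$. Its eigenvalue is $f_1^{-2}\nu_j(\Phi(t))$. We use it from the second plateau at $t_{j-1}$ through the first plateau at $t_j$. Near $t=T$, the function $X_J=\sin Jx$ continues as $\Pi^*X_1$.

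The second is $Z(t,x)\cos m_jy$, which we use from the first plateau at $t_j$ through the second. Here $Z>0$ is the ground state on $\T$ of $H_{\Phi_j}+\xi^2e^{-2\Phi_j}$, with $\xi=m_jf_1/f_2$. If $\gamma(\xi)$ is the ground state energy, the eigenvalue is $f_1^{-2}\gamma(\xi)$. Testing with a constant gives $\gamma\le\xi^2\max e^{-2\Phi_j}$. First order perturbation theory then gives
\[
\frac{d\log\gamma}{d\log\xi}\ge2e^{-2\osc\Phi_j}.
\]
So $\gamma$ grows between the plateaus by a factor greater than $\nu_{j+1}(\Phi_j)/\nu_j(\Phi_j)$. If $f_1(0)/f_2(0)$ is small, the available values of $\xi$ are finely spaced. We can then choose positive integers $m_j$ so that $\gamma<\nu_j(\Phi_j)$ on the first plateau and $\gamma>\nu_{j+1}(\Phi_j)$ on the second. Finally, multiply $f_1$ and $f_2$ by a small constant, so that all the eigenvalues used exceed $\lambda+1$.

Normalize these eigenfunctions in $L^2(dx\,dy)$ and pull them back by the powers of $\Pi$. We obtain intervals $\mathcal I_1,\mathcal I_2,\dots$ covering a half-line, and smooth eigenpairs $(\lambda_i(t),\phi_i(t))$ on $\mathcal I_i$, with these properties:
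\begin{itemize}
\item only consecutive intervals meet, and they meet in a plateau;
\item on $\mathcal I_i\cap\mathcal I_{i+1}$, $\phi_i$ and $\phi_{i+1}$ do not depend on $t$, and $\lambda_i>\lambda_{i+1}$;
\item zero is a regular value of each $\phi_i(t)$.
\end{itemize}
Up to pullback there are finitely many such families, so all bounds are uniform in $i$.

\emph{Step 3: an approximate eigenfunction.}
Put $t=\log r$ and
\[
g=dr^2+G_t+h(r)^2|dz|^2,\qquad z\in\T^{n-3},\quad h^{n-3}=e^{br}r^{(n-3)a}.
\]
The last term is absent if $n=3$. By \eqref{expand}, conditions \eqref{H1} and \eqref{H3} hold with $c=c_0+(n-3)a$. All functions below are independent of $z$.

Near the $l$th period use the coordinates $(t-lT,J^lx,J'^ly)$. Let $\mathcal S^{-m}$ be the class of functions all of whose derivatives in these coordinates are $O(r^{-m})$. Then $\partial_r$ maps $\mathcal S^{-m}$ to $\mathcal S^{-m-1}$.

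For $t\in\mathcal I_i$, with $i$ large, take a positive solution of
\[
R_i''+(b+c/r)R_i'=(\lambda_i-\lambda)R_i\qquad\text{with}\qquad\frac{R_i'}{R_i}+\frac b2+\sqrt{\lambda_i-k^2}\in\mathcal S^{-1}.
\]
This is the usual decaying WKB solution, and there are no turning points. To obtain it, solve the Riccati equation for $R_i'/R_i$ to all orders in $1/r$, and then solve it exactly from the right endpoint. The backward flow is contracting.

Choose the constant factors so that $R_i=R_{i+1}$ at the midpoint of $\mathcal I_i\cap\mathcal I_{i+1}$. Let $\chi_i(t)$ be a cutoff supported in $\mathcal I_i$. It equals $1$ except in the first quarter of $\mathcal I_{i-1}\cap\mathcal I_i$ and the last quarter of $\mathcal I_i\cap\mathcal I_{i+1}$. Set
\[
u=\sum_i\chi_iR_i\phi_i .
\]
On the middle half of each plateau, $(\Delta+\lambda)u=0$ exactly.

Remove the middle third of every plateau. Let $\Omega_i\subset\mathcal I_i$ be the interval between two consecutive removed thirds. Since $\lambda_i>\lambda_{i+1}$ on the plateaus, the neighbouring terms of $u$ are exponentially small relative to $R_i$ on $\Omega_i$. There we have
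\begin{equation}\label{error}
u=R_i\psi,\qquad\psi-\phi_i\in\bigcap_m\mathcal S^{-m},\qquad(\Delta+\lambda)u=R_iE,\quad E\in\mathcal S^{-1}.
\end{equation}
The error $E$ vanishes for $t$ near the ends of $\Omega_i$ and near $T\mathbb Z$. Since $R_i'/R_i\le-b/2-1+o(1)$, the quantity $M(r)+N(r)$ decays exponentially.

\emph{Step 4: correcting the metric.}
Suppose \eqref{error} holds with $E\in\mathcal S^{-m}$, $m\ge1$. In this step, gradients and divergences are taken on $\T^2$ in the current metric $G$. For large $r$, the function $\psi^2+|\nabla\psi|^4$ is bounded below by a positive constant. Put
\[
\beta=\frac E{\psi^2+|\nabla\psi|^4},\qquad\mathsf B=-\beta\,(2\nabla\psi\otimes d\psi-|\nabla\psi|^2I).
\]
The endomorphism $\mathsf B$ is symmetric and traceless. Replace $G^{-1}$ by $e^{\psi\mathsf B}G^{-1}$. This preserves the volume form, and it changes $E$ by
\[
\operatorname{div}\big((e^{\psi\mathsf B}-I)\nabla\psi\big)\in-\beta|\nabla\psi|^4+\psi\,\mathcal S^{-m}.
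\]
Since $E-\beta|\nabla\psi|^4=\beta\psi^2$, we now have $(\Delta+\lambda)u=Vu$ with $V\in\mathcal S^{-m}$.

Next replace $G$ by $(1+\upsilon)G$, where $\upsilon=-V/\lambda_i$. As $\T^2$ is two-dimensional, this changes $\Delta u$ by
\[
\frac{\upsilon'u'-\upsilon\Delta_Gu}{1+\upsilon}\in R_i\,(-V\psi+\mathcal S^{-m-1}).
\]
So \eqref{error} now holds with $E\in\mathcal S^{-m-1}$.

Make both corrections for $m=1,2,3$, and the first for $m=4$. We obtain $(\Delta+\lambda)u=Vu$ with $|V|\le C_0r^{-4}$ for large $r$. The corrections vanish near the ends of $\Omega_i$ and near $T\mathbb Z$, so they fit together smoothly. They belong to $\mathcal S^{-1}$, and hence change $r\nabla dr$ and $r\Delta r$ by $O(1/r)$. Thus \eqref{H1} and \eqref{H3} still hold.

\emph{Step 5: completing the manifold.}
Let $r_1=e^{lT}$ with $l$ large. Near $r_1$ the metric is diagonal with coefficients depending only on $r$. Also $V=0$ and $u=R(r)\sin J^lx$ there. Continue the coefficients smoothly to $r<r_1$, so that they are constant for $r\le r_1-1$, with $J^{2l}/g_{xx}<\lambda$ there. Continue $R$ by its differential equation. It is sinusoidal for $r\le r_1-1$, so it has a critical point $r_2<r_1-1$.

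Reflect $g$, $V$ and $u$ evenly across $r=r_2$. This gives a complete metric on $\R\times\T^{n-1}$ and the required eigenfunction.

\emph{Step 6: removing $V$ when $n\ge4$.}
On each half of the manifold put
\[
\Upsilon(r)=2C_0\int_r^\infty(s-r_1)_+\,s^{-4}ds\le C_0\max\{r,r_1\}^{-2}.
\]
If $r_1$ is large, then $\Upsilon\le\frac12$, and $r\Delta r\ge4$ for $r\ge r_1$. Hence $\Delta\Upsilon\le-2|V|$ almost everywhere. So $1-\Upsilon$ and $1+\Upsilon$ are a subsolution and a supersolution of $\Delta\theta=V\theta$. Monotone iteration on an exhaustion gives a smooth solution $\theta$, independent of $z$, with $|\theta-1|\le\Upsilon$.

In the coordinates $(r,J^lx,J'^ly)$ on the $l$th period, this equation is uniformly elliptic with uniformly smooth coefficients. Interior estimates give $\partial_r\theta=O(r^{-2})$.

Replace $h^{n-3}$ by $\theta^2h^{n-3}$. This changes $r\nabla dr$ and $r\Delta r$ by $O(1/r)$. On functions independent of $z$, the new Laplacian is $\theta^{-2}\operatorname{div}_g(\theta^2\nabla\,\cdot\,)$. It maps $u/\theta$ to $\theta^{-1}(\Delta u-Vu)=-\lambda u/\theta$. Thus $u/\theta$ is an exponentially decaying eigenfunction of the new Laplacian.
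\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} F. V. Atkinson and W. N. Everitt, \emph{Bounds for the point spectrum for a Sturm--Liouville equation}, Proc. Roy. Soc. Edinburgh Sect. A 80 (1978).

\bibitem{CLL} J. Chu, W. Liu and K. Lyu, \emph{Optimal bounds for embedded eigenvalues of one-dimensional discrete Schr\"odinger operators with decaying potentials}, arXiv:2609.03224.

\bibitem{Fil} N. Filonov, \emph{Second-order elliptic equation of divergence form having a compactly supported solution}, J. Math. Sci. 106 (2001).

\bibitem{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982).

\bibitem{IS} K. Ito and E. Skibsted, \emph{Absence of embedded eigenvalues for Riemannian Laplacians}, Adv. Math. 248 (2013).

\bibitem{JL} S. Jitomirskaya and W. Liu, \emph{Noncompact complete Riemannian manifolds with dense eigenvalues embedded in the essential spectrum of the Laplacian}, arXiv:1805.01072.

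\bibitem{Kato} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959).

\bibitem{KZ} Q. Kong and A. Zettl, \emph{Eigenvalues of regular Sturm--Liouville problems}, J. Differential Equations 131 (1996).

\bibitem{KLP} S. Krymskii, A. Logunov and F. Pagano, \emph{Eigenfunctions with double exponential rate of localization}, arXiv:2501.15354.

\bibitem{KuI} H. Kumura, \emph{The radial curvature of an end that makes eigenvalues vanish in the essential spectrum I}, arXiv:math/0505557.

\bibitem{KuII} H. Kumura, \emph{The radial curvature of an end that makes eigenvalues vanish in the essential spectrum II}, arXiv:0905.1451.

\bibitem{LiuI} W. Liu, \emph{Growth of the eigensolutions of Laplacians on Riemannian manifolds I: construction of energy function}, arXiv:1709.02914.

\bibitem{LiuII} W. Liu, \emph{Growth of the eigensolutions of Laplacians on Riemannian manifolds II: positivity of the initial energy}, arXiv:1709.02916.

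\bibitem{Mesh} V. Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR-Sb. 72 (1992).

\bibitem{Simon} B. Simon, \emph{Tosio Kato's work on non-relativistic quantum mechanics}, arXiv:1711.00528.

\end{thebibliography}
\end{document}
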